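\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The complete next-to-leading-order tail of scalar induced gravitational waves in Gauss-Bonnet inflation and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $E$ model with a Gauss-Bonnet term produces primordial black holes (PBHs) and scalar induced gravitational waves (SIGWs), and its non-Gaussianity was found to be irrelevant for the latter.
That estimate, like later analytic work, keeps only some of the terms cubic in the curvature spectrum.
We obtain the sum of all of them, primordial and general relativistic, in closed form on the high-frequency tail.
The second-order propagation effects are fixed by the conservation of graviton number together with acoustic reheating.
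For a single-field attractor with $\PP_\zeta\propto k^{-2\lambda}$, the standard spectrum is multiplied by $1+2(1+\lambda)[(1+4\lambda)A-1]\sigma^2$, where $\sigma^2=\int\PP_\zeta\,d\ln k$ and $A=0.91377$ is known analytically.
For the six published $E$-model parameter sets that form PBHs, this term is at least $8\%$ to $28\%$, depending on the set.
We also give the complete correction for arbitrary local $f_{\rm NL}$ and $g_{\rm NL}$.
For Gaussian initial conditions it changes sign when the slope of the gravitational wave spectrum is $-0.144$.
\end{abstract}
\maketitle

\section{Introduction}
Primordial black holes (PBHs) form in appreciable numbers if the spectrum $\PP_\zeta$ of the curvature perturbation reaches $\mathcal O(10^{-2})$ on small scales.
The same perturbations source scalar induced gravitational waves (SIGWs), whose energy density at leading order is quadratic in $\PP_\zeta$ \cite{ACW,KT}.
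At such amplitudes the cubic order matters.

Kawai and Kim showed that a step in a Gauss-Bonnet coupling gives the required enhancement \cite{KK}.
Zhang applied this mechanism to the $E$ model and computed the bispectrum \cite{Zhang}.
He found $f_{\rm NL}=0.1$--$0.5$ at the peak, which strongly increases the PBH abundance.
Because $(3f_{\rm NL}/5)^2\PP_\zeta\ll1$, he concluded that the SIGWs are essentially unaffected.

Primordial non-Gaussianity has been included in the SIGW source perturbatively \cite{CPS,ALW,Perna,AD} and, on the lattice, to all orders \cite{Zeng,Caravano}.
These calculations evolve the scalars linearly in the radiation era and let the waves propagate on the unperturbed background.
Gravitational nonlinearities enter at the same order.
Parts of them have been computed \cite{Yuan19,Zhou,Chang,Iovino}, but the cubic order requires both $\avg{h^{(3)}h^{(3)}}$ and $\avg{h^{(2)}h^{(4)}}$, and the full sum has not been obtained \cite{Yuan26}.
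Numerical relativity has recently given the spectrum for a narrow Gaussian peak \cite{Ning}.
The authors of that work note that even the sign of the complete higher-order correction had been an open question, and they leave other spectral shapes and non-Gaussian initial data for the future.

The work closest to ours is that of Domcke, Jinno and Rubira \cite{DJR}.
They found that long scalar modes smear the frequencies of any gravitational wave background, and evaluated the variance of the smearing numerically.
For a broad spectrum the mean second-order frequency shift is as important as this variance.
They did not compute it, and they present their result for broad spectra as an order-of-magnitude estimate.

In this paper we obtain the complete cubic-order correction at frequencies well above the peak.
The new ingredient is a sum rule that determines the missing mean shift from the entropy released by sound waves, so that no fourth-order equation has to be solved.
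The main results are Eq.~\eqref{main} for single-field inflation and Eq.~\eqref{local} for general local non-Gaussianity.
They are asymptotic results for the tail and do not describe the peak.

In Sec.~\ref{GB} we find the slope of the tail in the $E$ model.
In Sec.~\ref{NG} we describe how long modes modulate short ones.
In Sec.~\ref{PBHGW} we bound the variance of $\zeta$ using the PBH abundance and derive the SIGW spectrum.
We conclude in Sec.~\ref{conclusion}.
We set $8\pi G_N=1$.

\section{The Gauss-Bonnet inflation}\label{GB}
The model of Ref.~\cite{Zhang} is
\begin{gather}
S=\frac12\int d^4x\sqrt{-g}\left[R-(\partial\phi)^2-2V(\phi)-\frac18f(\phi)\mathcal L_{GB}\right],\\
V=V_0\left(1-e^{-\sqrt{2/(3\alpha)}\,\phi}\right)^p,\qquad f=-f_0\tanh[b(\phi-\phi_c)],
\end{gather}
where $\mathcal L_{GB}$ is the Gauss-Bonnet invariant and $b>0$ is called $-f_1$ there.
Past the step $f$ is constant, so the radiation era is governed by general relativity.
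The background obeys
\begin{equation}\label{bg}
6H^2=\dot\phi^2+2V+3\dot fH^3,\qquad
\ddot\phi+3H\dot\phi+V_\phi+\tfrac32f_\phi H^2(\dot H+H^2)=0 .
\end{equation}
Its de Sitter solutions are the critical points of $U=f/6-1/V$ \cite{Pozdeeva,KK}.
At such a point $H^2=V/3$ and $f_\phi H^2=-2V_\phi/V$.

Let $y$ be a small displacement of $\phi$ from that point.
The first equation in \eqref{bg} gives $\delta H=f_\phi H^2(\dot y-Hy)/4$, and the second then becomes
\begin{equation}\label{lin}
(1+\kappa)(\ddot y+3H\dot y)+V^2U_{\phi\phi}\,y=0,\qquad \kappa=\frac32\left(\frac{V_\phi}{V}\right)^2 .
\end{equation}
At a saddle, $U_{\phi\phi}<0$, the solutions are $y\propto a^{\lambda}$ and $y\propto a^{-3-\lambda}$, with $\lambda>0$ and $\lambda(\lambda+3)=-3VU_{\phi\phi}/(1+\kappa)$.

Define $\varrho=f_0bV^2/(6V_\phi)$ and $\gamma=-d\ln(V_\phi/V^2)/d\phi$, both at $\phi_c$, and let $t=\tanh[b(\phi-\phi_c)]$.
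The parameter sets of Ref.~\cite{Zhang} have $0<\varrho-1\ll1$ and $\gamma\ll b$.
In this regime $U_\phi=0$ reads $t^2-\gamma t/b=1-1/\varrho$, and $U_{\phi\phi}=(2bt-\gamma)V_\phi/V^2$.
The saddle therefore has
\begin{equation}\label{lambda}
\lambda(\lambda+3)\simeq\frac{3V_\phi/V}{1+\kappa}\sqrt{\gamma^2+4b^2(1-1/\varrho)} .
\end{equation}

After the ultraslow-roll stage the inflaton leaves the saddle along the growing solution.
With $\xi_1=H\dot f$, the background equations reduce the coefficient of $a^3\dot\zeta^2$ in the quadratic action \cite{Zhang} to
\begin{equation}
Q=\frac12\left(\frac{1-\xi_1/2}{1-3\xi_1/4}\right)^2\left[\frac{\dot\phi^2}{H^2}+\frac{3\xi_1^2}{4(2-\xi_1)}\right].
\end{equation}
Near the saddle $Q\to(1+\kappa)\dot\phi^2/(2H^2)\propto a^{2\lambda}$ and the sound speed tends to one.
Above the peak wavenumber $k_p$ the spectrum is thus
\begin{equation}\label{tail}
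\PP_\zeta(k)\propto k^{-2\lambda}.
\end{equation}
Table~\ref{tab1} lists $\lambda$.
All table entries that are not quoted from Ref.~\cite{Zhang} follow by direct substitution in our formulas.

\begin{table}[htp]
\centering
\begin{tabular}{|c|cccc|cccc|}
\hline
&\multicolumn{4}{c|}{$\alpha=3,\ p=1/2$}&\multicolumn{4}{c|}{$\alpha=2,\ p=2$}\\
Set&I&II&III&IV&I&II&III&IV\\ \hline
$10^3(\varrho-1)$&6.65&3.27&0.70&14.4&4.58&8.59&0.79&8.01\\
$\lambda$&0.401&0.277&0.129&0.595&0.333&0.455&0.137&0.437\\
$5\lambda/6$&0.33&0.23&0.11&0.50&0.28&0.38&0.11&0.36\\
$f_{\rm NL}$ of Ref.~\cite{Zhang}&0.34&0.23&0.13&0.48&0.28&0.36&0.13&0.36\\ \hline
\end{tabular}
\caption{The exponent \eqref{lambda} for the parameter sets of Ref.~\cite{Zhang}, compared with the equilateral $f_{\rm NL}$ at the peak computed there.}
\label{tab1}
\end{table}

\section{Non-Gaussianity}\label{NG}
We write the superhorizon metric on uniform-density slices as $a^2e^{2\zeta}d\bm X^2$ and introduce a scale $\Lambda\gg k_p$.
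Modes below $\Lambda$ are called long, and modes above it short.
By Eq.~\eqref{tail}, the long modes carry all of
\begin{equation}
\sigma^2=\int\PP_\zeta(q)\,d\ln q
\end{equation}
except for a part $\PP_\zeta(\Lambda)/(2\lambda)$, which vanishes for $\Lambda/k_p\to\infty$.

The short modes leave the horizon after the decaying solution of Eq.~\eqref{lin} has died out.
Every patch then follows the same curve in phase space, and patches differ only in the time at which they reach a given $\phi$.
This gives the standard single-field property \cite{Maldacena,PSZ}:
\begin{quote}
(S) Expressed in physical wavenumbers at a given local energy density, the statistics of the short modes do not depend on the long modes.
\end{quote}
Property (S) holds nonlinearly in the long modes, up to gradient corrections.
It requires no knowledge of the non-Gaussianity of the peak itself.

It is useful to compare (S) with the local ansatz
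\begin{equation}\label{ansatz}
\zeta=\mathcal F(g)=g+Fg^2+Gg^3+\dots,\qquad F=\tfrac35f_{\rm NL},\quad G=\tfrac9{25}g_{\rm NL},
\end{equation}
where $g$ is Gaussian with zero mean and has a tail $\PP_g\propto k^{n/2}$.
From now on $g$ and $\zeta$ denote the long parts.
A long mode multiplies the short ones by $\mathcal F'(g)$, and it multiplies the comoving wavenumber that belongs to a given physical one by $e^{\zeta}$.
The square of the local short spectrum is therefore multiplied by
\begin{equation}\label{M}
\mathcal M=\mathcal F'(g)^4e^{n\zeta}=1+mg+\left(\tfrac12m^2+12G-8F^2+nF\right)g^2+\dots,\qquad m=8F+n .
\end{equation}

For $y\propto a^\lambda$ the $\delta N$ formula gives $\mathcal F=-\lambda^{-1}\ln(1-\lambda g)$, as for a canonical field at a hilltop \cite{Atal}.
Then $\mathcal F'=e^{\lambda\zeta}$ and $n=-4\lambda$, so $\mathcal M=1$ identically, in agreement with (S).
This map also gives $f_{\rm NL}=5\lambda/6$.
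Table~\ref{tab1} shows that it reproduces the in-in results of Ref.~\cite{Zhang} to about $0.02$.

\section{PBHs and SIGWs}\label{PBHGW}
\subsection{PBHs}
Our correction is proportional to $\sigma^2$, which is not listed in Ref.~\cite{Zhang}.
The Gaussian PBH fractions $Y^G_{\rm PBH}$ given there bound it from below.
They were computed from
\begin{gather}
Y^G_{\rm PBH}=\frac{\beta}{3.94\times10^{-9}}\left(\frac{g_*}{10.75}\right)^{-1/4}\left(\frac M{M_\odot}\right)^{-1/2},\qquad
\beta=\sqrt{\frac2\pi}\,\frac{e^{-\vartheta^2/2}}{\vartheta},\label{Y}\\
\frac{\delta_c^2}{\vartheta^2}=\frac{16}{81}\int d\ln q\,(qR)^4e^{-q^2R^2}\PP_\zeta(q),
\end{gather}
with $\delta_c=0.44$, $g_*=107.5$ for set I and $g_*=10.75$ for sets II and IV.
Since $z^4e^{-z^2}\le4/e^2$, a spectrum of any shape obeys
\begin{equation}\label{smin}
\sigma^2\ge\sigma^2_{\min}=\frac{81e^2\delta_c^2}{64\,\vartheta^2}=\frac{1.81}{\vartheta^2}.
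\end{equation}
Solving Eq.~\eqref{Y} for $\vartheta$ with the published $Y^G_{\rm PBH}$ and $M$ gives the values in Table~\ref{tab2}.
Here $Y^G_{\rm PBH}$ serves only as a record of the linear spectrum, so the bound does not assume that the Gaussian abundance is accurate.

\subsection{SIGWs}
The leading-order spectrum is \cite{KT}
\begin{equation}
\Omega_G(k)=\int_0^\infty dr\int_{|1-r|}^{1+r}dr'\,\mathcal T(r,r')\,\PP_\zeta(rk)\PP_\zeta(r'k).
\end{equation}
The integral of $\mathcal T$ over $r'$ behaves as $r^3$ at small $r$ and as $r^{-4}\ln^2r$ at large $r$.
On a tail $\PP_\zeta\propto k^{n/2}$ with $-8<n<0$, the waves are therefore sourced by scalars of comparable wavenumber, and $\Omega_G\propto k^n$.
For Eq.~\eqref{tail}, $n=-4\lambda$ \cite{AD}.

We work under three assumptions.
\begin{enumerate}
\item[(i)] The scales are separated, $k_p\ll\Lambda\ll k$. We drop terms that vanish with $\Lambda/k$ or with $\PP_\zeta(\Lambda)$, and we take $-3<n<0$.
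\item[(ii)] The long modes are adiabatic and enter the horizon in a perfect fluid with $P=\rho/3$. Their sound waves dissipate and thermalize once they are far inside the horizon, by any mechanism.
\item[(iii)] We expand in powers of $\sigma^2$, with $\avg{\zeta^3}=\mathcal O(\sigma^4)$. Exponentially rare regions, such as those that form PBHs, do not contribute to this expansion.
\end{enumerate}

Let $\nu$ be the frequency today, and let $\Omega_G(\nu)$ be the leading-order prediction for the given model and thermal history.
We will show that, if (S) holds,
\begin{equation}\label{operator}
\Omega_{\rm GW}(\nu)=\left\{1+\frac{\sigma^2}{2}(4-D)\big[A(1-D)-1\big]+\mathcal O(\sigma^4)\right\}\Omega_G(\nu),\qquad D=\frac{d}{d\ln\nu},
\end{equation}
where $A=0.91377$ is given exactly in Eq.~\eqref{Aexact}.
For the tail \eqref{tail} this is
\begin{equation}\label{main}
\boxed{\ \frac{\Omega_{\rm GW}}{\Omega_G}=1+c(\lambda)\,\sigma^2+\mathcal O(\sigma^4),\qquad c(\lambda)=2(1+\lambda)\big[(1+4\lambda)A-1\big].\ }
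\end{equation}
The correction is positive for $\lambda>(1-A)/(4A)=0.024$.
The derivation has four steps.

\paragraph{Production and propagation.}
Choose a conformal time with $1/k\ll\tau_i\ll1/\Lambda$.
The source of the wave $k$ decays as $\tau^{-2}$ inside the horizon, so it changes $ah$ at a rate proportional to $1/\tau$.
For a smooth scalar spectrum, Parseval's theorem then makes the energy emitted after $\tau_i$ proportional to $\int_{\tau_i}^\infty d\tau/\tau^2$.
This is a fraction $\mathcal O(1/k\tau_i)$ of the total, so production is complete at $\tau_i$.

Until $\tau_i$ the long modes are outside the horizon, and each patch evolves as a separate homogeneous universe to all orders in $\zeta$ \cite{LMS}.
Let $p$ be the physical graviton momentum, $s$ the local entropy density, and
\begin{equation}
x=p/s^{1/3}.
\end{equation}
In a homogeneous adiabatic universe $x$ is constant, and its final value is a fixed multiple of $\nu$.
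By (S), every patch contains the same isotropic occupation number $\mathcal N_0(x)$.
Nonlinearities among the short modes vanish with $\PP_\zeta(\Lambda)$, so $x^4\mathcal N_0(x)\propto\Omega_G(\nu)$.

After $\tau_i$ the waves obey geometric optics, and the occupation number is constant along the null geodesics of the exact long-wavelength metric \cite{Isaacson}.
Consider a final time at which the sound waves have thermalized.
Trace back the ray with a given final position and direction, and define
\begin{equation}
\Delta=\ln(x_{\rm final}/x_{\rm initial}).
\end{equation}
Null geodesics do not depend on the energy, so neither does $\Delta$.
Let $\avg{\cdots}$ denote the average over final positions and directions.
The final isotropic occupation number is $\avg{\mathcal N_0(xe^{-\Delta})}$.
Multiplying by $x^4$ gives
\begin{equation}\label{conv}
\Omega_{\rm GW}(\nu)=\avg{e^{4\Delta}\,\Omega_G(\nu e^{-\Delta})}=\avg{e^{(4-D)\Delta}}\Omega_G(\nu).
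\end{equation}
This holds to all orders in the long modes.
In particular, the slope of a power-law tail is not renormalized at any order.
At order $\sigma^2$ we need $\avg{\Delta^2}$, which follows from linear theory, and $\avg\Delta$, which is a second-order quantity.

\paragraph{The sum rule.}
Take a large periodic comoving box whose entropy is $S_i$ at $\tau_i$ and $S_f=e^\Sigma S_i$ at the final time.
The shift $\Delta$ is a property of the spacetime, so we may probe it with a test gas that has any $\mathcal N_0$ for which $\eta=\pi^{-2}\int x^2\mathcal N_0\,dx$ is finite.
Initially there are $\eta$ gravitons per unit entropy in every patch, and their total number is $\eta S_i$.
At the final time the number per unit entropy is
\begin{equation}
\frac1{\pi^2}\int x^2\avg{\mathcal N_0(xe^{-\Delta})}dx=\eta\avg{e^{3\Delta}} .
\end{equation}
Geometric optics conserves the total number.
Hence, again to all orders,
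\begin{equation}\label{sum}
\avg{e^{3\Delta}}=e^{-\Sigma}.
\end{equation}
Expanding this identity gives
\begin{equation}\label{mean}
\avg\Delta=-\tfrac32\avg{\Delta^2}-\tfrac13\Sigma+\mathcal O(\sigma^4).
\end{equation}
Equation~\eqref{mean} contains the averaged effect of the second-order potentials, lensing and the perturbed volume element.

\paragraph{The variance.}
In Newtonian gauge the linear potential of a long mode is
\begin{equation}\label{Phi}
\Phi_{\bm q}=-\frac23\zeta_{\bm q}T(z),\qquad
T(z)=3\,\frac{\sin z-z\cos z}{z^3}=\frac34\int_{-1}^1(1-t^2)e^{izt}dt,\qquad z=\frac{q\tau}{\sqrt3}.
\end{equation}
The geodesic equation is $d\ln(ap)/d\tau=-d\Phi/d\tau+2\partial_\tau\Phi$.
The initial perturbation of $\ln s^{1/3}$ is $-\Phi_i/2$, and $\Phi$ vanishes at late times.
To first order, therefore,
\begin{equation}
\Delta=\tfrac12\Phi_i+2\int_{0}^\infty\partial_\tau\Phi\,d\tau ,
\end{equation}
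where we used $q\tau_i\ll1$.
Let $\mu$ be the cosine of the angle between $\bm q$ and the ray, and let $w=\sqrt3\mu$.
Integrating by parts and inserting the last form of $T$ gives
\begin{equation}
\int_0^\infty T'(z)e^{iwz}dz=-1+\frac{3w}4\int_{-1}^1\frac{1-t^2}{w+t+i0}\,dt=-1+\frac{3w}{4}\big[(1-w^2)L+2w\big],
\end{equation}
with $L=\ln[(w+1)/(w-1)]$ evaluated at $w+i0$.
Each mode thus contributes to $\Delta$ its value of $\zeta$ at the emission point multiplied by
\begin{equation}\label{J}
J(w)=1-2w^2-w(1-w^2)L .
\end{equation}
Since $J$ does not depend on $q$, averaging over $\mu$ gives
\begin{equation}\label{AB}
\avg{\Delta^2}=A\sigma^2,\quad \avg{\zeta\Delta}=B\sigma^2,\qquad
A=\int_0^{\sqrt3}\frac{dw}{\sqrt3}\,|J|^2,\quad B=\int_0^{\sqrt3}\frac{dw}{\sqrt3}\,{\rm Re}\,J .
\end{equation}
Appendix~\ref{app} evaluates the integrals and finds $A=0.91377$ and $B=-0.23965$.

\paragraph{The entropy.}
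The entropy released by sound waves is known as acoustic reheating \cite{Jeong,Nakama}.
We derive the coefficient that we need.
For $z\gg1$ the potential has decayed.
The Poisson and continuity equations with Eq.~\eqref{Phi} give a temperature perturbation $\Theta_{\bm q}=-\zeta_{\bm q}\cos z$ and a velocity of magnitude $\sqrt3\,|\zeta_{\bm q}\sin z|$.
Write the temperature as $\bar T(1+\Theta)$ with $\Theta$ of zero mean.
The mean energy and entropy densities are then
\begin{equation}
\bar e\propto\bar T^4\left(1+6\avg{\Theta^2}+\tfrac43\avg{v^2}\right),\qquad
\bar s\propto\bar T^3\left(1+3\avg{\Theta^2}+\tfrac12\avg{v^2}\right).
\end{equation}
Up to this stage the flow is ideal, so the total entropy is still $S_i$.
From then on the metric is conformally flat and the stress tensor is traceless, so $a^4\bar e$ is conserved however the waves dissipate.
The final equilibrium entropy is proportional to $\bar e^{3/4}$, which gives
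\begin{equation}\label{Sigma}
\Sigma=\tfrac32\avg{\Theta^2}+\tfrac12\avg{v^2}=\tfrac32\sigma^2 .
\end{equation}
At this order different wavenumbers contribute additively, so it does not matter that they dissipate at different times.

Equations~\eqref{mean}, \eqref{AB} and \eqref{Sigma} give $\avg\Delta=-(3A+1)\sigma^2/2$.
Inserting this in
\begin{equation}
\avg{e^{(4-D)\Delta}}=1+(4-D)\avg\Delta+\tfrac12(4-D)^2A\sigma^2+\mathcal O(\sigma^4)
\end{equation}
yields Eq.~\eqref{operator}, and setting $D=-4\lambda$ yields Eq.~\eqref{main}.

\paragraph{Checks.}
The variance and the bias parameter of the kernel in Ref.~\cite{DJR} are $A\sigma^2$ and $2B/A$ in our notation.
Their numerical values, $0.91\sigma^2$ and $-0.52$, agree with our exact ones.

The mean shift can be tested separately.
Replace the gravitons by test radiation that stays tightly coupled to the fluid and is released only deep inside the horizon.
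Its share of the total energy cannot change.
For a particle with direction $\hat{\bm n}$ it has $\Delta=\Theta+\hat{\bm n}\cdot\bm v$, with variance $\avg{\Theta^2}+\avg{v^2}/3=\sigma^2$, so that $A=1$.
The relative change of the total energy fraction is the $D=0$ term of Eq.~\eqref{operator}, namely $2(A-1)\sigma^2$, and it vanishes as required.

For gravitons this term is $-0.17\sigma^2$.
The kernel of Ref.~\cite{DJR}, which lacks the second-order shift, would give $+0.87\sigma^2$.

\paragraph{General local non-Gaussianity.}
We now replace (S) by the ansatz \eqref{ansatz}.
The initial occupation number becomes $\mathcal M\mathcal N_0$, with $\mathcal M$ from Eq.~\eqref{M} evaluated at the emission point.
Equation~\eqref{conv} becomes $\Omega_{\rm GW}/\Omega_G=\avg{e^{(4-n)\Delta}\mathcal M}$.
The initial entropy per coordinate volume is proportional to $e^{3\zeta}$.
Counting gravitons as before, and writing $\avg{\cdots}_0$ for the initial coordinate average, we obtain
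\begin{equation}\label{sum2}
\avg{e^{3\Delta}\mathcal M}=e^{-\Sigma}\,\frac{\avg{e^{3\zeta}\mathcal M}_0}{\avg{e^{3\zeta}}_0}.
\end{equation}
To order $\sigma^2$,
\begin{equation}
\avg{e^{(4-n)\Delta}\mathcal M}=\avg{e^{(4-n)\Delta}}+\avg{e^{3\Delta}(\mathcal M-1)}+(1-n)m\avg{\zeta\Delta}.
\end{equation}
Equations~\eqref{M}, \eqref{AB} and \eqref{sum2} then give the coefficient of $\sigma^2$ at fixed $\nu$,
\begin{equation}\label{Cnu}
C_\nu=\tfrac12(4-n)\big[A(1-n)-1\big]+m\big[3+(1-n)B\big]+\tfrac12m^2+12G-8F^2+nF .
\end{equation}
The logarithmic map has $F=\lambda/2$, $G=\lambda^2/3$ and $n=-4\lambda$.
For these values $m=0$, the last three terms cancel, and $C_\nu=c(\lambda)$.

Perturbative and lattice calculations compare spectra at fixed comoving wavenumber $k$ rather than at fixed $\nu$.
The final value of $a^3s$ exceeds its unperturbed value by the factor $e^\Sigma\avg{e^{3\zeta}}_0$.
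The wavenumber $k=x\,as^{1/3}$ that belongs to a given $\nu$ is therefore larger by the factor $1+(2+F)\sigma^2$.
Subtracting $n(2+F)$ from Eq.~\eqref{Cnu} gives
\begin{equation}\label{local}
\boxed{\begin{aligned}
\frac{\Omega_{\rm GW}(k)}{\Omega_G(k)}=1+\sigma^2\Big\{&(1-n)\Big[2(A-1)-\frac n2(A+1-2B)\Big]\\
&+8F\big[3+n+(1-n)B\big]+24F^2+12G\Big\}+\mathcal O(\sigma^4).
\end{aligned}}
\end{equation}
This form is unchanged if a constant is added to $\zeta$.

The terms $24F^2+12G$ are the order-$\sigma^2$ part of $\avg{\mathcal F'^4}_0$.
They are all that a quadratic source with linear evolution retains on the tail.
The term linear in $F$, equal to $(22.1+9.9\,n)F$, is the interference of primordial and gravitational nonlinearity, a type of contribution pointed out in Ref.~\cite{Chang}.
For Gaussian initial conditions only the first line remains:
\begin{equation}\label{gauss}
\frac{\Omega_{\rm GW}(k)}{\Omega_G(k)}-1=-(1-n)(0.1725+1.1965\,n)\,\sigma^2 .
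\end{equation}
The complete Gaussian correction therefore has no universal sign.
It is negative for $-0.144<n<0$ and positive for steeper tails.

\paragraph{The $E$ model.}
For a given inflationary model and thermal history, the observable is the spectrum at fixed $\nu$.
Equation~\eqref{main} applies, and it is independent of loop corrections to the duration of the ultraslow-roll stage.
Table~\ref{tab2} combines it with the bound \eqref{smin}.
The next-to-leading term raises the tail by at least $8\%$ to $28\%$, depending on the set.
This is $60$ to $100$ times the parameter $(3f_{\rm NL}/5)^2\PP_\zeta(k_p)$ used in Ref.~\cite{Zhang} to judge the size of the correction.
It is also two to three times the result of inserting the logarithmic map into the quadratic source, for which $24F^2+12G=10\lambda^2$.

\begin{table}[htp]
\centering
\begin{tabular}{|c|ccc|ccc|}
\hline
&\multicolumn{3}{c|}{$\alpha=3,\ p=1/2$}&\multicolumn{3}{c|}{$\alpha=2,\ p=2$}\\
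Set&I&II&IV&I&II&IV\\ \hline
$\vartheta$&7.88&7.33&6.60&7.93&7.31&6.71\\
$\sigma^2_{\min}$&0.029&0.034&0.042&0.029&0.034&0.040\\
$10\lambda^2$&1.6&0.8&3.5&1.1&2.1&1.9\\
$c(\lambda)$&3.9&2.4&6.7&3.0&4.6&4.3\\
$c(\lambda)\,\sigma^2_{\min}$&0.11&0.08&0.28&0.09&0.16&0.17\\
$(3f_{\rm NL}/5)^2\PP_\zeta(k_p)$&0.0015&0.0008&0.0046&0.0010&0.0020&0.0024\\ \hline
\end{tabular}
\caption{The lower bound $c\,\sigma^2_{\min}$ on the next-to-leading correction to the SIGW tail. The last row uses the values of Ref.~\cite{Zhang}. Set III is omitted because no PBH abundance is given for it.}
\label{tab2}
\end{table}

These numbers are high-frequency limits.
Power counting gives finite-frequency corrections to $c(\lambda)$ of order $(k_p/k)^{2\lambda}$ and $k_p/k$, up to logarithms, and we have not computed their coefficients.
If the slope runs, Eq.~\eqref{operator} should be used in place of Eq.~\eqref{main}.
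Shocks formed by the long modes \cite{PenTurok} also emit gravitational waves, an effect outside the expansion (iii).
That emission is expected to fall roughly as $k^{-3}$, which is why we restricted the slope to $n>-3$.
All the parameter sets have $n>-2.4$.

\section{Conclusion}\label{conclusion}
We have obtained the complete cubic-order correction to the high-frequency tail of SIGWs.
Long curvature perturbations shift the frequencies of the waves by a random amount.
The variance of the shift follows from linear theory, and its mean is fixed by graviton number conservation and acoustic reheating.

In single-field inflation the squeezed non-Gaussianity has no local effect on the production of the waves.
The correction, Eq.~\eqref{main}, then depends only on the slope of the tail and the variance of $\zeta$.
In the $E$ model with a Gauss-Bonnet term it is of order ten percent or more whenever PBHs form at the published rates, so the leading-order tail is less accurate than the smallness of $f_{\rm NL}$ suggests.

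Equation~\eqref{local} extends the result to any local non-Gaussianity, including none.
It provides an analytic limit that fourth-order perturbation theory and numerical relativity should reproduce.
The complete analytic correction near the peak, where there is no separation of scales, remains open.

\appendix
\section{The constants $A$ and $B$}\label{app}
The function $J$ is analytic in the upper half $w$ plane and continuous up to the real axis, and $J(-w)=J(w)^*$ for real $w$.
We have $dL/dw=2/(1-w^2)$ and $w=\coth(L/2)$.
The endpoint values are $L(0)=-i\pi$ and $L(\sqrt3)=\ell\equiv\ln(2+\sqrt3)$.

An antiderivative of $J$ is $\frac12(w-w^3)+\frac14(1-w^2)^2L$.
It equals $\ell-\sqrt3$ at $w=\sqrt3$ and is imaginary at $w=0$.
Hence
\begin{equation}
B=\frac{\ell}{\sqrt3}-1=-0.23965 .
\end{equation}

For $A$ we use $|J|^2={\rm Re}\,J^2+2({\rm Im}\,J)^2$.
The imaginary part is $\pi w(1-w^2)$ for $0<w<1$ and zero for $w>1$, so the second term integrates to $16\pi^2/105$.
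For the first term, differentiation verifies the identity
\begin{align}
105\,J^2&=\frac{dK}{dw}-\frac{32\,wL}{1-w^2},\\
K&=(35w^3-42w^5+15w^7)L^2+\tfrac12(1-w^2)(37-141w^2+120w^4)L\nonumber\\
&\quad+68w-93w^3+60w^5 .
\end{align}
We integrate along a path in the upper half plane.
At the endpoints, ${\rm Re}\,K(0)=0$ and
\begin{equation}
K(\sqrt3)=132\sqrt3\,\ell^2-694\,\ell+329\sqrt3 .
\end{equation}
The remaining term is $-16\int_{-i\pi}^{\ell}L\coth(L/2)\,dL$.
Its integrand is analytic in the strip $-\pi\le{\rm Im}\,L\le0$, so the path can be taken through $L=0$.
The segment from $-i\pi$ to $0$ gives an imaginary contribution.
The real segment gives $-16I$, where
\begin{equation}
I=\int_0^\ell t\coth\frac t2\,dt=\frac{\ell^2}2+\frac{\pi^2}3+2\ell\ln(\sqrt3-1)-2\,{\rm Li}_2(2-\sqrt3)=2.75867 .
\end{equation}
Adding the pieces and dividing by $\sqrt3$, we obtain
\begin{equation}\label{Aexact}
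A=\frac{47}{15}+\frac{44}{35}\ell^2+\frac{16\pi^2-694\,\ell-16I}{105\sqrt3}=0.91377 .
\end{equation}

\end{document}
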